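\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\dd}{{\rm d}}
\newcommand{\rP}{{\rm P}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The backbone decomposition for superprocesses\\ without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We extend the pathwise backbone decomposition of Berestycki, Kyprianou and Murillo-Salas \cite{BKM} to branching mechanisms of infinite mean, including explosive ones. The mechanism may be spatially dependent and non-local, and the motion is any Borel right process. For every finite intensity $w$ that is excessive for the log-Laplace semi-group, we identify the law of the dressed backbone. This yields a necessary and sufficient condition for the decomposition to hold. The condition is automatic for bounded $w$, but it can fail for the prolific backbone, even under quadratic branching. The proof compares least solutions of the evolution equations and does not need uniqueness.
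\end{abstract}

\section{Introduction}

The survival of a supercritical population is carried by a thin set of genealogical lines, the prolific ones. For superprocesses with quadratic branching, Evans and O'Connell \cite{EO} and Engl\"ander and Pinsky \cite{EP} expressed this as a decomposition of the semi-group. Duquesne and Winkel \cite{DW} and Bertoin et al.\ \cite{BFM} treated continuous-state branching processes with general mechanisms. Berestycki, Kyprianou and Murillo-Salas \cite{BKM} combined the two settings, for a conservative motion and a spatially independent mechanism $\psi$. They wrote the superprocess as a copy of itself conditioned to die out, plus three kinds of immigration along a branching particle system, the \emph{backbone}. Unless the motion is trivial, their theorem needs the finite mean condition $-\psi'(0+)<\infty$. They explain why this looks hard to remove: Laplace functionals are identified by uniqueness for integral equations, and without the condition these equations are not Lipschitz.

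The decomposition has since been extended in several directions. For spatially dependent local branching, the root of $\psi$ is replaced by a positive function $w$ for which $e^{-\la w,X_t\ra}$ is a martingale. Kyprianou, P\'erez and Ren \cite{KPR} and Eckhoff, Kyprianou and Winkel \cite{EKW} treat diffusions with locally bounded $w$. Chen, Ren and Yang \cite{CRY} treat symmetric Hunt processes with bounded $w$, under an extra hypothesis which ensures that the required excursion measures exist. Certain non-local mechanisms are covered in \cite{MP,FPPP}, and \cite{FFK1,FFK2} give an approach by stochastic differential equations.

To our knowledge, every decomposition with spatial motion assumes a finite mean, although superprocesses of infinite mean have been studied \cite{FSt,MM}. Without spatial motion, Foucart and H\'enard \cite{FH} allow arbitrary mechanisms, including explosive ones.

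In this paper we remove the moment condition. We allow explosion, spatial dependence, non-local branching and any Borel right motion. The intensity $w$ may be unbounded, may vanish, and need only be excessive for the log-Laplace semi-group. Excessiveness is also necessary (Remark \ref{rem:nec}). For quadratic branching, the embedding of particle systems by such supersolutions goes back to Fleischmann and Swart \cite{FSw}. We also show that the excursion measures always exist where they are needed.

One would like the decomposition to hold for every finite excessive $w$. This is false, and we determine exactly how it fails. The dressed backbone always has the law of the superprocess whose motion is killed when a certain additive functional $\int_0^t\rho_w(\xi_s)\dd s$ becomes infinite. Hence the decomposition holds if and only if this functional is finite before the lifetime of the motion.

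The form of the immigration is taken from \cite{DW,BKM}, and the Feynman--Kac manipulations descend from \cite{EO}. What replaces uniqueness is an order argument. We rewrite the equations so that all their terms are non-negative and monotone, and show that the superprocess and the dressed backbone select the same least solution. As in \cite{KPR,CRY}, the coefficients of the mechanism are bounded. We consider only backbones that evolve autonomously, and not the skeletons with spontaneous births that also appear in \cite{FH}.

Section \ref{prelim} constructs the ingredients. Section \ref{main} describes the dressed backbone, states its Laplace functional and deduces the decomposition. Section \ref{proofs} proves the formula for the Laplace functional and two postponed lemmas.

\section{Preliminaries}\label{prelim}

\subsection{$(\cP,\psi)$-superprocess}

Let $E$ be a Lusin topological space. Let $\xi$ be a Borel right process on $E$ with semi-group $\cP$ and lifetime $\zeta$, realised on the space of right-continuous paths. We write $\rP_{r,x}$ for its law and expectation when started from $x$ at time $r$, and $\rP_x=\rP_{0,x}$. Unless stated otherwise, functions are Borel and vanish at the cemetery. We use $e^{-\infty}=0\cdot\infty=0$.

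Let $\mathcal M_F(E)$ be the finite measures on $E$, and $\mathcal M(E)$ the countable sums of finite measures, with the $\sigma$-field generated by evaluations. Put $\la f,\mu\ra=\int f\dd\mu$ and $\|\mu\|=\la 1,\mu\ra$. Equality in law of processes refers to finite-dimensional distributions.

A branching mechanism is specified by bounded functions $\alpha$ and $\beta\ge0$, a bounded kernel $\gamma$ on $E$, and a kernel $H$ from $E$ to $\mathcal M_F(E)\setminus\{0\}$ with
\begin{equation}\label{Hcond}
\sup_{x\in E}\int 1\wedge\big(\|\nu\|^2+\|\nu\|-\nu(\{x\})\big)\,H(x,\dd\nu)<\infty .
\end{equation}
We write $\int\cdots\dd H$ for an integral against $H(x,\dd\nu)$, and inside it we abbreviate
\[
\bar f=\la f,\nu\ra,\qquad y=\nu(\{x\})\one_{\{\|\nu\|<1\}} .
\]
Functions without a bar are evaluated at $x$, and $\gamma f=\la f,\gamma(x,\cdot)\ra$. For bounded $f\ge0$, set
\[
\psi(f)=\alpha f+\beta f^2-\gamma f+\int\big(e^{-\bar f}-1+yf\big)\dd H .
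\]
This is the general mechanism of Li \cite{Li} with the first moment condition on large jumps removed. The branching is \emph{local} if $\gamma=0$ and $H(x,\cdot)$ is carried by the multiples of $\delta_x$. We split $\psi=\psi^0-J$, where
\[
J(f)=\int_{\|\nu\|\ge1}(1-e^{-\bar f})\,\dd H
\]
is bounded uniformly in $f$.

Fix a horizon $T$. A \emph{test family} $\bff$ is a finite list of pairs $(t_i,f_i)$ with $t_i\in[0,T]$ and $f_i:E\to[0,\infty]$. We put $\la\bff,X\ra=\sum_i\la f_i,X_{t_i}\ra$. For functions $k,h$ on $[0,T]\times E$, with $k$ bounded below, define
\[
\cR_k(\bff,h)(r,x)=\rP_{r,x}\Big[\sum_{t_i\ge r}e^{-\int_r^{t_i}k(s,\xi_s)\dd s}f_i(\xi_{t_i})
+\int_r^Te^{-\int_r^{t}k(s,\xi_s)\dd s}h(t,\xi_t)\,\dd t\Big].
\]
Operators such as $\psi$ act on space-time functions at each fixed time.

We use the following finite mean result \cite[Theorem 5.12 and Section 5.3]{Li}. There is a right-continuous $\mathcal M_F(E)$-valued Markov process $(Y,\mathbb P^0_\mu)$ such that, for bounded $\bff$ and bounded $h\geq0$,
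\begin{equation}\label{occ}
\mathbb E^0_\mu\exp\Big\{-\la\bff,Y\ra-\int_0^T\la h(s,\cdot),Y_s\ra\dd s\Big\}=e^{-\la v(0,\cdot),\mu\ra}.
\end{equation}
Here $v=v[\bff,h]$ is the unique bounded non-negative solution of $v=\cR_0(\bff,h-\psi^0(v))$. The function $v(r,\cdot)$ plays the same role for the process started at time $r$. In particular $v[\bff,h]$ is increasing in $h$.

\begin{lemma}\label{exist}
There is an $\mathcal M(E)$-valued Markov process $(X,\mathbb P_\mu)$, $\mu\in\mathcal M_F(E)$, such that
\begin{equation}\label{laplace}
\mathbb E_\mu(e^{-\la\bff,X\ra})=e^{-\la u_\bff(0,\cdot),\mu\ra}.
\end{equation}
For bounded $\bff$, the function $u_\bff$ is the least bounded non-negative solution of
\begin{equation}\label{mild}
u=\cR_0(\bff,-\psi(u)).
\end{equation}
For general $\bff$, it is the increasing limit of $u_{\bff\wedge n}$.
\end{lemma}

\begin{proof}
Let $Y^{(0)}$ have law $\mathbb P^0_\mu$. Given $Y^{(0)},\dots,Y^{(n)}$, let $Y^{(n+1)}_t=\sum_{s\le t}\omega_{t-s}$, where the sum is over the points $(s,\omega)$ of a Poisson process with intensity
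\[
\dd s\int Y^{(n)}_s(\dd x)\int_{\|\nu\|\ge1}H(x,\dd\nu)\,\mathbb P^0_\nu(\dd\omega).
\]
Put $X=\sum_nY^{(n)}$. Take $\bff$ bounded and condition on $Y^{(0)}$. By Campbell's formula and (\ref{occ}), the sum $Y^{(0)}+\dots+Y^{(n)}$ satisfies (\ref{laplace}) with $u_\bff$ replaced by $u_n$, where
\[
u_0=v[\bff,0],\qquad u_{n+1}=v[\bff,J(u_n)].
\]
The $u_n$ increase, and they are uniformly bounded because $J$ is. Their limit $u_\bff$ satisfies (\ref{laplace}), and it solves (\ref{mild}) by bounded convergence. Any bounded solution $u\geq0$ of (\ref{mild}) equals $v[\bff,J(u)]$, so it dominates every $u_n$ by induction. Unbounded $\bff$ are handled by monotone convergence.

Write $V_tf=u_{(t,f)}(0,\cdot)$. Solutions of (\ref{mild}) can be restricted and concatenated in time, by the Markov property of $\xi$. So if all times in $\bff$ are at most $t$, then appending $(t+s,f)$ or appending $(t,V_sf)$ to $\bff$ gives the same least solution on $[0,t]$. Therefore
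\[
\mathbb E_\mu\big(e^{-\la f,X_{t+s}\ra}\,\big|\,X_r,\ r\le t\big)=e^{-\la V_sf,X_t\ra},
\]
which is the Markov property. It also gives $V_{t+s}=V_tV_s$.
\end{proof}

We call $X$ the $(\cP,\psi)$-superprocess. When the mean is bounded, (\ref{mild}) has only one bounded non-negative solution and $X$ is the usual process. No cemetery is introduced at explosion. The process $X$, like every measure-valued process below, is a countable sum of shifted right-continuous paths. We keep track of the summands, so that these processes are jointly measurable and can be shifted by random times.

\subsection{Least solutions}

Call $c:[0,T]\times E\to[0,\infty]$ \emph{regular} if $t\mapsto\int_r^tc(s,\xi_s)\dd s$ is continuous as a map into $[0,\infty]$, almost surely under every $\rP_{r,x}$. Call it \emph{integrable} if this integral is almost surely finite for all $t<\zeta$. Integrable functions are regular.

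\begin{lemma}\label{rate}
Let $k$ be bounded below, $c$ regular, $h\ge0$ and $v=\cR_k(\bff,h)$.
\begin{itemize}
\item[(i)] We have $v=\cR_{k+c}(\bff,h+cv)$.
\item[(ii)] If $c$ is integrable, $v'\ge0$ and $v'\ge\cR_{k+c}(\bff,h+cv')$, then $v'\ge v$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $C_t=\int_r^tc(s,\xi_s)\dd s$ and
\[
A(\dd t)=e^{-\int_r^tk(s,\xi_s)\dd s}\Big(\sum_if_i(\xi_{t_i})\delta_{t_i}(\dd t)+h(t,\xi_t)\dd t\Big),\qquad t\in[r,T].
\]
Then $v(r,x)=\rP_{r,x}\int A(\dd t)$ and $\cR_{k+c}(\bff,h)(r,x)=\rP_{r,x}\int e^{-C_t}A(\dd t)$. The Markov property and Tonelli's theorem give
\[
\cR_{k+c}(0,cv)(r,x)=\rP_{r,x}\int A(\dd t)\int_r^tc(s,\xi_s)e^{-C_s}\dd s=\rP_{r,x}\int(1-e^{-C_t})A(\dd t),
\]
where the last step uses regularity. This proves (i).

For (ii), substitute the inequality into itself $n$ times. This gives
\[
v'(r,x)\ge\rP_{r,x}\int e^{-C_t}\sum_{j\le n}\frac{C_t^j}{j!}\,A(\dd t).
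\]
The measure $A$ is carried by $\{t<\zeta\}$, where $C_t<\infty$. Let $n\to\infty$.
\end{proof}

The computation in (i) remains valid when $\bff,h,k,c$ are bounded and $h,k,c$ have either sign. So for bounded functions we have the usual equivalence
\begin{equation}\label{FK}
v=\cR_0(\bff,h)\quad\Longleftrightarrow\quad v=\cR_k(\bff,h+kv).
\end{equation}

For functions $0\le v\le m$ with $m$ finite, define
\begin{align}
\rho_m&=2\beta m+\int y(1-e^{-\bar m})\,\dd H,\label{rho}\\
S_m(v)&=\beta v(2m-v)+\gamma v+\int\big(1-e^{-\bar v}-yv\,e^{-\bar m}\big)\dd H.\label{S}
\end{align}
Since $yv\le\bar v\le\bar m$, each term and integrand in (\ref{S}) is non-negative and increasing in $v$ on $[0,m]$. Hence $S_m$ takes values in $[0,\infty]$, is monotone, and commutes with increasing limits.

If $m$ is bounded, then so is $\rho_m$, by (\ref{Hcond}), and $S_m(v)=(\alpha+\rho_m)v-\psi(v)$. For $m\le m'$ we have
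\begin{equation}\label{shift}
\rho_{m'}=\rho_m+c,\qquad S_{m'}(v)=S_m(v)+cv,\qquad
c=2\beta(m'-m)+\int y(e^{-\bar m}-e^{-\bar m'})\dd H,
\end{equation}
and $0\le c\le\rho_{m'-m}$. Given a finite function $m\geq0$ on $[0,T]\times E$, consider
\begin{equation}
v=\cR_{\alpha+\rho_m}(\bff,S_m(v)),\qquad 0\le v\le m. \tag{$E_m$}
\end{equation}
A \emph{supersolution} is a function $0\le v\le m$ satisfying this with ``$\ge$'' in place of ``$=$''. If a supersolution exists, then Picard iteration from $0$ increases to a solution lying below all supersolutions. When $m$ and $\bff$ are bounded, (\ref{FK}) shows that $(E_m)$ and (\ref{mild}) have the same solutions in $[0,m]$.

\begin{lemma}\label{least}
Let $\bff$ be any test family.
\begin{itemize}
\item[(i)] If $\rho_m$ is regular and $u_\bff\le m$, then $u_\bff$ solves $(E_m)$.
\item[(ii)] If $\rho_m$ is integrable, then every supersolution of $(E_m)$ dominates $u_\bff$.
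\end{itemize}
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\bff$ is bounded. Then $u=u_\bff$ is bounded by a constant $C$. It solves $(E_u)$, so (i) follows from (\ref{shift}) and Lemma \ref{rate}(i).

For (ii), let $v$ be a supersolution and put $m'=m+C$. Then $\rho_{m'}-\rho_m$ is bounded. The least solution of $(E_m)$ solves $(E_{m'})$, by (\ref{shift}) and Lemma \ref{rate}(i). So does $u$, by (i). Hence the least solution $v'$ of $(E_{m'})$ satisfies $v'\le v\wedge C$.

Now apply Lemma \ref{rate}(ii) with $c=\rho_{m'}-\rho_C$. It shows that $v'$ is a supersolution of $(E_C)$, so $(E_C)$ has a solution below $v'$. This is a bounded solution of (\ref{mild}), and therefore $u\le v'\le v$.
\end{proof}

\subsection{Excessive functions}

We call $w:E\to[0,\infty)$ \emph{excessive} if $V_tw\le w$ for all $t$ and $V_tw\to w$ as $t\downarrow0$. In this case $V_tw$ decreases in $t$. Following \cite{EKW}, we call $w$ a \emph{martingale function} if $V_tw=w$ for all $t$.

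\begin{remark}\label{rem:nec}
Only excessive functions can be intensities of backbones. Suppose that $Z$ is a particle system for which the empty configuration is absorbing and $P(Z_t=0)$ is continuous at $t=0$. Suppose also that each $Z_t$ is distributed as a Poisson random measure with the random intensity $wX_t$ under $\mathbb P_{\delta_x}$. Then $P(Z_t=0)=e^{-V_tw(x)}$, so $V_tw(x)\uparrow w(x)$ as $t\downarrow0$.
\end{remark}

From now on $w$ is a fixed excessive function. Put
\[
\kappa=\alpha+\rho_w,\qquad b=S_w(w),\qquad \cQ_tf(x)=\rP_x\big[e^{-\int_0^t\kappa(\xi_s)\dd s}f(\xi_t)\big],
\]
\[
\tau=\inf\Big\{t\ge0:\int_0^t\rho_w(\xi_s)\dd s=\infty\Big\}.
\]
The next lemma is proved in Section \ref{proofexc}.

\begin{lemma}\label{exc}
For every $x$ we have $\rP_x(\tau>0)=1$, and $\rho_w$ is regular. Moreover
\begin{equation}\label{super}
\cQ_tw+\int_0^t\cQ_sb\,\dd s\le w\quad(t\geq 0),\qquad\text{and}\qquad\lim_{t\downarrow0}\cQ_tw=w.
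\end{equation}
\end{lemma}

Consequently $\xi$ killed at time $\tau$, and $\xi$ killed at rate $\rho_w$, are again Borel right processes on $E$ \cite[\S61]{Sh}. Lemma \ref{exist} provides two further superprocesses.
\begin{itemize}
\item Under $\mathbb P^\tau_\mu$, the motion is $\xi$ killed at time $\tau$ and the mechanism is $\psi$.
\item Under $\mathbb P^*_\mu$, the motion is $\xi$ killed at rate $\rho_w$ and the mechanism has coefficients $\alpha,\beta,\gamma$ and $H^*(x,\dd\nu)=e^{-\la w,\nu\ra}H(x,\dd\nu)$.
\end{itemize}
Objects attached to these processes carry the corresponding superscript, as in $u^\tau_\bff$, $u^*_\bff$, $\rho^*_m$ and $S^*_m$. When $w$ is bounded, $\mathbb P^*$ is the law of the $(\cP,\psi^*)$-superprocess with $\psi^*(f)=\psi(w+f)-\psi(w)$.

\subsection{$\mathbb N^*$-measure}

The $\mathbb N$-measures of Dynkin and Kuznetsov \cite{DK} need not exist at every point. Their existence at all points where $\beta>0$ is a hypothesis in \cite{CRY}. The following lemma, proved in Section \ref{proofN}, makes such a hypothesis unnecessary.

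\begin{lemma}\label{N}
For any $(\cP,\psi)$-superprocess there are a Borel set $E_0$ and a kernel $\{\mathbb N_x:x\in E_0\}$ of s-finite measures on paths such that
\[
\mathbb N_x(1-e^{-\la\bff,X\ra})=u_\bff(0,x),\qquad x\in E_0,
\]
whenever $\bff$ is bounded and all $t_i>0$. Moreover $\int_0^\infty(\beta\one_{E\setminus E_0})(\xi_s)\dd s=0$ almost surely, from every starting point.
\end{lemma}

Applied to $\mathbb P^*$, this gives a set $E_0^*$ and measures $\mathbb N^*_x$. We put $\mathbb N^*_x=0$ for $x\notin E_0^*$.

\subsection{Prolific individuals}

A branching event of the backbone is a pair $(\pi,\nu)$. The counting measure $\pi$, which may be infinite, lists the offspring. The finite measure $\nu$ is the mass released. Let ${\rm Poi}_{w\nu}$ be the law of a Poisson random measure with intensity $w\nu$, and define
\begin{align*}
B(x,\dd\pi,\dd\nu)={}&\Big(\beta(x)w(x)^2\delta_{2\delta_x}(\dd\pi)+\int\gamma(x,\dd x')w(x')\delta_{\delta_{x'}}(\dd\pi)\Big)\delta_0(\dd\nu)\\
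&+H(x,\dd\nu)\,{\rm Poi}_{w\nu}(\dd\pi)\,\one_{\{\pi\ne0\}}\one_{\{\pi\ne\delta_x\text{ or }\|\nu\|\ge1\}} .
\end{align*}
By (\ref{S}), the total mass of $B(x,\cdot)$ is $b(x)$.

The life of a particle born at $x$, with $w(x)>0$, consists of a lifetime $\sigma\in(0,\infty]$, a path $(z_s)_{s<\sigma}$ and a final event $(\pi,\nu)$. We set $(\pi,\nu)=(0,0)$ if the particle never branches. Its law $\rP^w_x$ is specified by requiring that, for non-negative functionals $F$ and $\Phi$,
\begin{align}
w(x)\rP^w_x\big[F(z_{[0,t]});\,t<\sigma\big]&=\rP_x\big[F(\xi_{[0,t]})\,e^{-\int_0^t\kappa(\xi_s)\dd s}w(\xi_t)\big],\label{life1}\\
w(x)\rP^w_x\big[F(z_{[0,\sigma)})\Phi(\sigma,\pi,\nu);\,\pi\ne0\big]
&=\rP_x\int_0^\infty\dd t\,F(\xi_{[0,t)})\,e^{-\int_0^t\kappa(\xi_s)\dd s}\int\Phi(t,\cdot)\,\dd B(\xi_t,\cdot).\label{life2}
\end{align}

Such a law exists. The right-hand side of (\ref{life2}) defines a measure of total mass $w_1(x)=\int_0^\infty\cQ_tb(x)\dd t$. By (\ref{super}), the function $w_0=w-w_1$ is non-negative and $\cQ_tw_0\uparrow w_0$ as $t\downarrow0$. Where $w_0(x)>0$, Doob's transform \cite[\S62]{Sh} therefore provides a path law satisfying (\ref{life1}) with $w_0$ in place of $w$. Give these paths the event $(0,0)$ and total weight $w_0(x)$. Add the measure defined by (\ref{life2}), and divide by $w(x)$. By the Markov property, the second measure contributes the right-hand side of (\ref{life1}) with $w_1$ in place of $w$. So (\ref{life1}) holds.

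Informally, the particle follows a $w$-transform of $\xi$ and branches at rate $b/w$. It may also die childless.

\section{Backbone decomposition}\label{main}

\subsection{A branching particle system with three types of immigration}

Let $\pi_0$ be a countable configuration of points in $\{w>0\}$. Start a particle from each point. Recursively, when a particle dies with event $(\pi,\nu)$, start a new particle from each point of $\pi$. Given their birth places, particles live independently with the laws $\rP^w_x$. The \emph{backbone} $Z_t$ is the counting measure of the positions of the particles alive at time $t$. All generations are included, so $Z$ is defined even if it explodes.

\begin{definition}
For $\mu\in\mathcal M_F(E)$, let
\[
\Lambda=\widetilde X+I^{\mathbb N^*}+I^{\mathbb P^*}+I^{B},
\]
where $\widetilde X$ has law $\mathbb P^*_\mu$ and is independent of everything else. The other three terms are sums of immigrants, which are conditionally independent given the lives of all particles. A path $\omega$ immigrating at time $s$ contributes $\omega_{t-s}$ at times $t\ge s$.
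\begin{description}
\item[(i) Continuous immigration.] Along each particle, whose current position is denoted by $x$, paths immigrate into $I^{\mathbb N^*}$ as a Poisson process of rate $2\beta(x)\,\dd s\,\mathbb N^*_x(\dd\omega)$.
\item[(ii) Discontinuous immigration.] In the same way, paths immigrate into $I^{\mathbb P^*}$ at rate
\[
\dd s\int_{\|\nu\|<1}\nu(\{x\})e^{-\la w,\nu\ra}H(x,\dd\nu)\,\mathbb P^*_\nu(\dd\omega).
\]
\item[(iii) Branch point immigration.] When a particle dies with event $(\pi,\nu)$, a path with law $\mathbb P^*_\nu$ immigrates into $I^B$.
\end{description}
We write $\mathbf P_{\mu\times\pi_0}$ for the law of $(\Lambda,Z)$, and $\mathbf P_\mu$ when $\pi_0$ is Poisson with intensity $w\mu$.
\end{definition}

The key formula is the following. It is proved in Section \ref{proofs}.

\begin{theorem}\label{key}
Let $\bff$ be a bounded test family and $g:E\to[0,1]$. Let $\bfg$ be $\bff$ with the pair $(T,w(1-g))$ appended. Then
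\[
\mathbf E_{\mu\times\pi_0}\Big(e^{-\la\bff,\Lambda\ra}\prod_{x\in Z_T}g(x)\Big)=e^{-\la u^*_\bff(0,\cdot),\mu\ra}\prod_{x\in\pi_0}G(x),
\]
where $G:E\to[0,1]$ satisfies
\begin{equation}\label{keyid}
u^*_\bff(0,\cdot)+w(1-G)=u^\tau_\bfg(0,\cdot)\qquad\text{on }E.
\end{equation}
\end{theorem}

\subsection{Backbone decomposition of a $(\cP,\psi)$-superprocess}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $w:E\to[0,\infty)$ be excessive.
\begin{itemize}
\item[(i)] For every $\mu\in\mathcal M_F(E)$, the process $(\Lambda,\mathbf P_\mu)$ is Markovian and has law $\mathbb P^\tau_\mu$. Given $\{\Lambda_s:s\le t\}$, the measure $Z_t$ is Poisson with intensity $w\Lambda_t$.
\item[(ii)] The processes $(\Lambda,\mathbf P_\mu)$ and $(X,\mathbb P_\mu)$ have the same law for every $\mu$ if and only if
\begin{equation}
\int_0^t\rho_w(\xi_s)\,\dd s<\infty\ \text{ for all }t<\zeta,\qquad\rP_x\text{-a.s., for every }x\in E. \tag{C}
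\end{equation}
\item[(iii)] Suppose that {\rm(C)} holds and that $w$ is a martingale function. Then almost surely every backbone particle has a living descendant (possibly itself) at all times after its birth. If $\la w,\mu\ra<\infty$, then $\mathbb P^*_\mu$ has density $e^{\la w,\mu\ra-\la w,X_t\ra}$ with respect to $\mathbb P_\mu$ on $\sigma(X_s:s\le t)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Average the formula of Theorem \ref{key} over a Poisson configuration $\pi_0$. By Campbell's formula and (\ref{keyid}),
\begin{equation}\label{joint}
\mathbf E_\mu\Big(e^{-\la\bff,\Lambda\ra}\prod_{x\in Z_T}g(x)\Big)=e^{-\la u^\tau_\bfg(0,\cdot),\mu\ra}
=\mathbb E^\tau_\mu\big(e^{-\la\bff,X\ra-\la w(1-g),X_T\ra}\big).
\end{equation}
Taking $g=1$ identifies the finite-dimensional distributions of $\Lambda$. We may then replace $(X,\mathbb P^\tau_\mu)$ by $(\Lambda,\mathbf P_\mu)$ on the right-hand side. The variables $e^{-\la\bff,\Lambda\ra}$ form a multiplicative class generating $\sigma(\Lambda_s:s\le T)$. Hence the conditional expectation of $\prod_{x\in Z_T}g(x)$ given this $\sigma$-field is $e^{-\la w(1-g),\Lambda_T\ra}$, as claimed.

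(ii) Condition (C) says that $\tau\ge\zeta$ almost surely, and then $\mathbb P^\tau_\mu=\mathbb P_\mu$. If it fails, choose $x$ and $T$ with $\rP_x(\tau\le T<\zeta)>0$. Let $\bff=(T,1)$, and let the constant $C$ bound both $u_\bff$ and $u^\tau_\bff$.

The function $u_\bff$ solves $(E_C)$ for $\xi$, so it is a supersolution of $(E_C)$ for the motion killed at $\tau$. Lemma \ref{least}(ii) gives $u_\bff\ge u^\tau_\bff$. Subtracting the two equations and using the monotonicity of $S_C$, we obtain
\[
u_\bff(0,x)-u^\tau_\bff(0,x)\ge\rP_x\big[e^{-\int_0^T(\alpha+\rho_C)(\xi_s)\dd s};\ \tau\le T<\zeta\big]>0 .
\]
So $\mathbb P^\tau_{\delta_x}\ne\mathbb P_{\delta_x}$.

(iii) Take $\bff=0$ and $g=0$ in Theorem \ref{key}. Then $w(1-G)=V_Tw=w$, so $\mathbf P_{0\times\delta_x}(Z_T=0)=0$ whenever $w(x)>0$. This holds for all $T$, which proves the first claim. In particular $\{Z_T=0\}=\{Z_0=0\}$ almost surely. Now (\ref{joint}) with $g=0$ reads
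\[
e^{-\la w,\mu\ra}\,\mathbb E^*_\mu(e^{-\la\bff,X\ra})=\mathbb E_\mu\big(e^{-\la\bff,X\ra-\la w,X_T\ra}\big),
\]
which is the second claim.
\end{proof}

\begin{remark}
If $w$ is bounded, then $\rho_w$ is bounded and (C) holds for every motion and mechanism. If the branching is local, then $\rho_w$ is at most a constant times $w$. In that case (C) holds whenever $w$ is bounded on compact sets and $\xi$ has left limits in $E$ before $\zeta$. These two cases contain the hypotheses on $w$ made in \cite{BKM,KPR,EKW,CRY}. In those papers a large jump with a single prolific offspring is counted as discontinuous immigration, whereas we count it as a branching event. The difference is only one of labelling, as the proof of Theorem \ref{homog} illustrates.
\end{remark}

\begin{remark}
Supercriticality plays no role. For instance, suppose that $V_t\infty=-\log\mathbb P_{\delta_\cdot}(X_t=0)$ is bounded for each $t>0$. Take as motion the space-time process on $[0,T)\times E$, killed at time $T$. The function $w(s,x)=V_{T-s}\infty(x)$ is excessive. It is bounded on $[0,T']\times E$ for each $T'<T$, so (C) holds. This gives a spatial version of the finite horizon decomposition of \cite{FFK1}, for critical and subcritical processes as well.
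\end{remark}

Condition (C) can fail in the most classical situation.

\begin{example}
Let $E=[0,1)\cup\{2,3,\dots\}$. On $[0,1)$ the motion moves to the right at unit speed. At the moment when it would reach $1$, it jumps to $n\ge2$ with probability $2^{1-n}$ and stays there. Take the local quadratic mechanism
\[
\psi(x,\lambda)=\lambda^2\quad(x<1),\qquad\psi(n,\lambda)=2^{-n}\lambda^2-\lambda\quad(n\ge2).
\]
For $x<1$, solving (\ref{mild}) gives
\[
\frac1{V_tf(x)}=
\begin{cases}
t+1/f(x+t),&t<1-x,\\[2pt]
1-x+1\big/\sum_{n\geq 2}2^{1-n}V_{t-1+x}f(n),&t\ge1-x.
\end{cases}
\]
Let $w(n)=2^n$, and $w(x)=1/(1-x)$ for $x<1$. Since $\sum_n2^{1-n}w(n)=\infty$, we have $V_tw=w$. Since $V_t\infty(n)=2^n/(1-e^{-t})$, we also have $w=\lim_{t\to\infty}V_t\infty$. So $w$ is finite and positive, and $e^{-w(x)}$ is the extinction probability from $\delta_x$.

However $\rho_w(x)=2/(1-x)$ on $[0,1)$, so $\tau=1-x$ while $\zeta=\infty$. By Theorem \ref{thm:main}(i), $\Lambda_t=0$ under $\mathbf P_{\delta_x}$ for $t\ge1-x$, although $X$ survives with positive probability. Here every line of descent in the backbone branches infinitely often before time $1-x$.
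\end{example}

\subsection{Spatially independent branching with infinite mean}

We return to the setting of \cite{BKM}. Let $\cP$ be conservative and
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda a}-1+\lambda a\one_{\{a<1\}}\big)\Pi(\dd a),\qquad\int(1\wedge a^2)\Pi(\dd a)<\infty .
\]
Thus $\gamma=0$ and $H(x,\cdot)$ is the image of $\Pi$ under $a\mapsto a\delta_x$. Assume only that $\psi'(0+)\in[-\infty,0)$ and $\psi(\infty)=\infty$. Let $\lambda^*$ be the positive root of $\psi$, and let $\mathbb P^*$ and $\mathbb N^*$ refer to the mechanism $\psi^*=\psi(\lambda^*+\cdot)$.

\begin{theorem}\label{homog}
Start a particle system from a Poisson configuration with intensity $\lambda^*\mu$, and let its particles move according to $\cP$. A particle at $x$ splits into $n\ge2$ particles, and at the same time issues a path with law $\mathbb P^*_{a\delta_x}$, at rate
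\[
\beta\lambda^*\one_{\{n=2\}}\delta_0(\dd a)+\frac{(\lambda^*)^{n-1}a^n}{n!}e^{-\lambda^*a}\Pi(\dd a).
\]
Between splits it issues paths at rate $2\beta\mathbb N^*_x+\int_{(0,\infty)}ae^{-\lambda^*a}\Pi(\dd a)\mathbb P^*_{a\delta_x}$. The sum of all these paths and an independent process with law $\mathbb P^*_\mu$ has law $\mathbb P_\mu$.

If in addition $\int_{0+}\dd\lambda/|\psi(\lambda)|=\infty$, then each $X_t$ is almost surely finite, and (\ref{mild}) has exactly one bounded non-negative solution for each bounded $\bff$.
\end{theorem}

\begin{proof}
For a constant test function $\theta>0$, the iterates in the proof of Lemma \ref{exist} do not depend on $x$. Hence $V_t\theta$ solves $\dot v=-\psi(v)$ with $v(0)=\theta$. In particular $w\equiv\lambda^*$ is a bounded martingale function, and Theorem \ref{thm:main} applies. We have
\[
\kappa=\psi'(\lambda^*)+\int_{[1,\infty)}ae^{-\lambda^*a}\Pi(\dd a),\qquad b=\kappa\lambda^* .
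\]
By (\ref{life1}) and (\ref{life2}), particles move according to $\cP$, and events occur at rate $B(x,\cdot)/\lambda^*$. Events with $n\ge2$ offspring have the stated rate. Events with one offspring occur at the finite rate $ae^{-\lambda^*a}\Pi(\dd a)$, $a\ge1$, and leave the position unchanged. Identifying the child with its parent turns them into the part $a\ge1$ of the immigration between splits.

Under the integral condition, $V_t\theta\to0$ as $\theta\downarrow0$, so $\|X_t\|<\infty$ almost surely. Let $u$ be a bounded non-negative solution of (\ref{mild}), and put $D=u-u_\bff\ge0$. Since $\psi$ is convex and $\psi(0)=0$,
\[
\psi(u_\bff)-\psi(u)\le-\psi(D)\le\omega(D),\qquad\text{where }\omega(\lambda)=\sup_{[0,\lambda]}(-\psi).
\]
So $d(r)=\sup_{[r,T]\times E}D$ satisfies $d(r)\le\int_r^T\omega(d(s))\dd s$. As $\omega=|\psi|$ near $0$, Osgood's lemma gives $d=0$.
\end{proof}

The first part is the main theorem of \cite{BKM} with both the finite mean and the non-explosion assumptions removed. For Neveu's mechanism $\psi(\lambda)=\lambda\log\lambda$, it decomposes the super-stable process of \cite{FSt} along a branching stable motion. The branching rate is $1$, and there are $n\geq2$ offspring with probability $1/(n(n-1))$.

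\section{Proof of Theorem \ref{key} and of Lemmas \ref{exc} and \ref{N}}\label{proofs}

Fix $\bff$ and $g$ as in Theorem \ref{key}, and put
\[
u^*=u^*_\bff,\qquad\phi=\rho^*_{u^*},\qquad m=u^*+w,\qquad k=\alpha+\rho_m=\kappa+\phi .
\]
The last equality is (\ref{shift}). Both $u^*$ and $\phi$ are bounded. For the motion killed at rate $\rho_w$, the operator $\cR_{\alpha+\phi}$ coincides with the operator $\cR_k$ of $\xi$. So Lemma \ref{least}(i) gives
\begin{equation}\label{ustar}
u^*=\cR_k\big(\bff,S^*_{u^*}(u^*)\big).
\end{equation}

Consider a single particle born at $x$ at time $r\le T$, where $w(x)>0$. Let $G_n(r,x)$ be the expectation of the product of $e^{-\la\bff,I\ra}$ and $\prod_{x'\in Z_T}g(x')$, where $I$ is the total immigration and only the first $n$ generations are counted. Thus we count their immigrants of all three types, and their positions at time $T$. Here $G_0=1$. By bounded convergence, $G_n$ decreases to the same expectation $G_\infty$ for the whole tree.

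On $\{w=0\}$ put $G_n=1$. By independence, the first formula of Theorem \ref{key} holds with $G=G_\infty(0,\cdot)$. It remains to prove (\ref{keyid}). Write $K_n=w(1-G_n)$.

\begin{lemma}\label{recursion}
We have $K_{n+1}=\cR_k\big((T,w(1-g)),\,w\phi+F_n\big)$, where
\[
F_n(s,x)=\int\Big(1-e^{-\la u^*(s,\cdot),\nu\ra}\prod_{x'\in\pi}G_n(s,x')\Big)B(x,\dd\pi,\dd\nu).
\]
\end{lemma}

\begin{proof}
If $w(x)=0$, both sides vanish at $(r,x)$, by (\ref{super}) and the bound $F_n\le b$. So let $w(x)>0$, and put $t=T-r$ and $\Phi_s=\int_0^s\phi(r+s',z_{s'})\dd s'$.

By Lemma \ref{N} and (\ref{life1}), the first particle almost surely spends no time in $\{\beta>0\}\setminus E^*_0$. Also
\[
\phi=2\beta u^*+\int ye^{-\bar w}(1-e^{-\bar u^*})\,\dd H .
\]
Campbell's formula therefore shows that, given the life of this particle, its immigrants of types (i) and (ii) contribute the factor $e^{-\Phi_{\sigma\wedge t}}$. The remaining factor is $g(z_t)$ if $\sigma>t$. If $\sigma\le t$, it is
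\[
\Theta=e^{-\la u^*(r+\sigma,\cdot),\nu\ra}\prod_{x'\in\pi}G_n(r+\sigma,x'),
\]
which equals $1$ when $\pi=0$. Hence
\begin{align*}
1-G_{n+1}(r,x)={}&\int_0^t\rP^w_x\big[\phi(r+s,z_s)e^{-\Phi_s};\,s<\sigma\big]\dd s
+\rP^w_x\big[e^{-\Phi_t}(1-g(z_t));\,t<\sigma\big]\\
&+\rP^w_x\big[e^{-\Phi_\sigma}(1-\Theta);\,\sigma\le t,\ \pi\ne0\big].
\end{align*}
Multiply by $w(x)$. Apply (\ref{life1}) to the first two terms and (\ref{life2}) to the third.
\end{proof}

\begin{lemma}\label{algebra}
We have $S^*_{u^*}(u^*)+w\phi+F_n=S_m(u^*+K_n)$.
\end{lemma}

\begin{proof}
Write $u=u^*$ and $K=K_n$. Under ${\rm Poi}_{w\nu}$ the mean of $\prod_{x'\in\pi}G_n(s,x')$ is $e^{-\bar K}$. The two configurations excluded from $B$ have probabilities $e^{-\bar w}$ and $ywe^{-\bar w}$. Thus
\begin{align*}
S^*_u(u)&=\beta u^2+\gamma u+\int\big(e^{-\bar w}-e^{-\bar m}-yu\,e^{-\bar m}\big)\dd H,\\
w\phi&=2\beta wu+\int yw\big(e^{-\bar w}-e^{-\bar m}\big)\dd H,\\
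F_n&=\beta K(2w-K)+\gamma K\\
&\qquad+\int\big(1-e^{-\bar w}-yw\,e^{-\bar w}-e^{-\bar u-\bar K}+e^{-\bar m}+y(w-K)e^{-\bar m}\big)\dd H .
\end{align*}
All three integrands are non-negative, so they may be added under the integral sign. Their sum is $1-e^{-\bar u-\bar K}-y(u+K)e^{-\bar m}$. The coefficients of $\beta$ add up to $(u+K)(2m-u-K)$. Now compare with (\ref{S}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Put $U_n=u^*+K_n$, so that $0\leq U_n\le m$. Adding (\ref{ustar}) to Lemma \ref{recursion} and using Lemma \ref{algebra}, we get
\begin{equation}\label{iter}
U_0=u^*,\qquad U_{n+1}=\cR_k(\bfg,S_m(U_n)).
\end{equation}
The increasing limit $U=u^*+w(1-G_\infty)$ therefore solves $(E_m)$ for the test family $\bfg$. We show that $U=u^\tau$, where $u^\tau=u^\tau_\bfg$.

\emph{Step 1: $u^\tau\le U$.} Since $\rho_w$ is regular, the weight $e^{-\int k}$ vanishes from time $\tau$ onwards. So $(E_m)$ is the same equation for $\xi$ as for $\xi$ killed at $\tau$. For the killed motion, $\rho_m=\rho_w+\phi$ is integrable. Lemma \ref{least}(ii) gives $u^\tau\le U\le m$. Lemma \ref{least}(i) then gives
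\begin{equation}\label{utau}
u^\tau=\cR_k(\bfg,S_m(u^\tau)).
\end{equation}

\emph{Step 2: $u^*\le u^\tau$.} Let $v=u^*\wedge u^\tau$. Comparing term by term,
\[
S^*_{u^*}(v)=\beta v(2u^*-v)+\gamma v+\int\big(e^{-\bar w}(1-e^{-\bar v})-yv\,e^{-\bar m}\big)\dd H\le S_m(v).
\]
By monotonicity, $\cR_k(\bff,S^*_{u^*}(v))$ is at most $u^*$, by (\ref{ustar}), and at most $u^\tau$, by (\ref{utau}). So $v$ is a supersolution of the equation $(E_{u^*})$ associated with $\mathbb P^*$. As $\phi$ is bounded, Lemma \ref{least}(ii) yields $v\ge u^*$.

\emph{Step 3: $U\le u^\tau$.} By Step 2, $U_0\le u^\tau$. Equations (\ref{iter}) and (\ref{utau}) and the monotonicity of $S_m$ give $U_n\le u^\tau$ for all $n$.

Hence $U=u^\tau$. At time $0$ this is (\ref{keyid}).
\end{proof}

\subsection{Proof of Lemma \ref{exc}}\label{proofexc}

Let $v\ge0$ be bounded and $M>0$. Put $p=1-e^{-\bar v}$. Then
\[
1-e^{-\bar v}-yv\,e^{-\bar v}\ge1-e^{-\bar v}-\bar ve^{-\bar v}\ge\tfrac12p^2\ge Myp-\tfrac12M^2y^2 .
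\]
Also $v^2\ge2Mv-M^2$. Therefore
\begin{equation}\label{legendre}
S_v(v)\ge M\rho_v-C_0M^2,\qquad\text{where }C_0=\sup_x\Big(\beta+\tfrac12\int y^2\dd H\Big)<\infty .
\end{equation}

Fix $\delta>0$ and $n\ge M$. The function $v(s,\cdot)=V_{\delta-s}(w\wedge n)$ is bounded, is at most $w$, and solves $(E_v)$. Put $W=w\wedge M$ and $I=\int_0^\delta\rho_v(s,\xi_s)\dd s$. Inserting (\ref{legendre}) into $(E_v)$ gives
\[
w(x)\ge e^{-\|\alpha\|_\infty\delta}\,\Xi-C_0M^2\delta,\qquad\text{where }\Xi=\rP_x\big[e^{-I}W(\xi_\delta)+M(1-e^{-I})\big]\le M .
\]
It follows that $W(x)\ge\Xi-C_M\delta$, with $C_M=\|\alpha\|_\infty M+C_0M^2$.

Let $D=M-W$, so that $D=M$ at the cemetery. The last inequality reads $D(x)\le\rP_x[e^{-I}D(\xi_\delta)]+C_M\delta$. Let $n\to\infty$ and use $V_{\delta-s}w\ge V_\delta w$. We obtain
\[
D(x)\le\rP_x\Big[e^{-\int_0^\delta\rho_{V_\delta w}(\xi_s)\dd s}D(\xi_\delta)\Big]+C_M\delta .
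\]
Iterate this $j$ times with $\delta=t/j$, bound $D$ by $M$, and let $j\to\infty$. Since $V_\delta w\uparrow w$,
\[
M-w(x)\le M\,\rP_x\big[e^{-\int_0^t\rho_w(\xi_s)\dd s}\big]+C_Mt\le M\,\rP_x(\tau>0)+C_Mt .
\]
Letting $t\downarrow0$ and then $M\to\infty$ shows that $\rP_x(\tau>0)=1$.

The map $t\mapsto\int_0^t\rho_w(\xi_s)\dd s$ is left-continuous, and its only possible discontinuity is a jump to $\infty$ at time $\tau$. Such a jump would mean that the path shifted by $\tau$ has $\tau=0$. By the strong Markov property this has probability zero. So $\rho_w$ is regular.

Lemma \ref{least}(i), with $m=w$, now gives
\begin{equation}\label{Vw}
V_tw=\cQ_tw+\int_0^t\cQ_sS_w(V_{t-s}w)\,\dd s .
\end{equation}
Hence $w\ge\cQ_\delta w+\int_0^\delta\cQ_sS_w(V_\delta w)\dd s$. Iterating with $\delta=t/j$ yields
\[
w\ge\cQ_tw+\int_0^t\cQ_sS_w(V_{t/j}w)\,\dd s .
\]
As $j\to\infty$, monotone convergence gives the inequality in (\ref{super}). In particular $\int_0^t\cQ_sb\,\dd s$ is finite, and it tends to $0$ with $t$. By (\ref{Vw}), $\cQ_tw\ge V_tw-\int_0^t\cQ_sb\,\dd s$, so $\cQ_tw\to w$. \hfill$\square$

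\subsection{Proof of Lemma \ref{N}}\label{proofN}

Let $V^0_t$ be the log-Laplace semi-group of the finite mean process $Y$. We use two standard facts; see \cite[Chapter 2 and Theorem A.40]{Li} and the summary in \cite[Section 2.3]{CRY}. First, there are kernels $\ell_t$ and $L_t$ such that
\[
V^0_tf(x)=\la f,\ell_t(x,\cdot)\ra+\int(1-e^{-\la f,\nu\ra})L_t(x,\dd\nu).
\]
Put $d_t(x)=\ell_t(x,E)$ and $E_0=\{x:d_t(x)=0\text{ for all }t>0\}$. Second, for $x\in E_0$ there is a $\sigma$-finite measure $\mathbb N^0_x$ on right-continuous paths indexed by $(0,\infty)$, with $0$ as a trap, which is Markov with the transitions of $Y$ and has entrance law $L_t(x,\cdot)$. It depends measurably on $x$ because the $L_t$ are kernels.

For $x\in E_0$, bounded $h\geq0$, and bounded $\bff$ with all $t_i>0$, we have
\begin{equation}\label{Nocc}
\mathbb N^0_x\Big(1-\exp\Big\{-\la\bff,Y\ra-\int_0^T\la h(s,\cdot),Y_s\ra\dd s\Big\}\Big)=v[\bff,h](0,x).
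\end{equation}
Indeed, if $h$ vanishes up to a time $\varepsilon<\min_it_i$, this follows from (\ref{occ}) and the Markov property at $\varepsilon$. The general case follows by monotone convergence.

Under $\mathbb N^0_x$, add to $Y$ a Poisson family of paths with intensity
\[
\dd s\int Y_s(\dd x')\int_{\|\nu\|\ge1}H(x',\dd\nu)\,\mathbb P_\nu(\dd\omega),
\]
and let $\mathbb N_x$ be the distribution of the sum. By Campbell's formula and (\ref{Nocc}),
\[
\mathbb N_x(1-e^{-\la\bff,X\ra})=v[\bff,J(u_\bff)](0,x)=u_\bff(0,x).
\]

It remains to show that $\xi$ spends no time in $\{\beta>0\}\setminus E_0$. For constants $\theta>0$ we have $V^0_t\theta\ge\theta d_t$, and $\theta^{-1}V^0_t\theta\to d_t$ as $\theta\to\infty$. By (\ref{Hcond}) there is a constant $C$ with $\psi^0(f)\ge\beta f^2-C\|f\|_\infty$. Gronwall's lemma gives $V^0_t\theta\le\theta e^{Ct}$. By the semi-group property, $d_t\le e^{C(t-s)}d_s$ for $s\le t$. Thus $E\setminus E_0=\bigcup_n\{d_{1/n}>0\}$. In particular $E_0$ is Borel, and it suffices to treat the set $D=\{\beta d_t>0\}$ for a fixed $t>0$.

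Apply (\ref{FK}) with the rate $k(r,\cdot)=\beta V^0_{t-r}\theta$, which is at least $\theta e^{-Ct}\beta d_t$. This gives
\[
\theta^{-1}V^0_t\theta(x)\le\rP_x\Big[e^{-\theta A_t}+Ce^{Ct}\int_0^te^{-\theta A_s}\dd s\Big],\qquad A_s=e^{-Ct}\int_0^s(\beta d_t)(\xi_r)\dd r .
\]
If $\rP_x(A_s>0\text{ for all }s>0)=1$, then letting $\theta\to\infty$ gives $d_t(x)=0$, so $x\notin D$. By Blumenthal's zero-one law, a path started in $D$ therefore almost surely spends no time in $D$ during some initial interval.

Let $\mathcal D=\{r:\xi_r\in D\}$. By the Markov property and Fubini's theorem, almost surely, Lebesgue-almost every $r\in\mathcal D$ is the left endpoint of an interval in which $\mathcal D$ has measure zero. Lebesgue's density theorem then forces $\mathcal D$ to have measure zero. \hfill$\square$

\end{document}
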